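\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\w}{\omega}
\newcommand{\BB}{\mathcal B}
\newcommand{\FF}{\mathcal F}
\newcommand{\NN}{\mathcal N}
\newcommand{\GG}{\mathcal G}
\newcommand{\RR}{\mathcal R}
\newcommand{\VV}{\mathcal V}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Ra}{\Rightarrow}

\begin{document}

\title[The Michael--Nagami problem]{Precompact Sections and the Michael--Nagami Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Michael and Nagami asked in 1973 whether every quotient $s$-image of a metrizable space is a compact-covering quotient $s$-image of a metrizable space. The earlier counterexamples either are not regular or need an additional set-theoretic assumption. We construct two regular counterexamples in ZFC. One is stratifiable and is an at most two-to-one quotient of a complete metric space. The other is a countable union of metrizable compacta.

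For pseudo-open maps we prove that the answer is affirmative. We also show that pseudo-open $s$-images of metrizable spaces are preserved by pseudo-open $s$-maps and by perfect maps, which answers a question of Gruenhage, Michael and Tanaka.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

In this paper we solve the Michael--Nagami problem for regular spaces without additional axioms, and show that the answer is reversed when quotient maps are replaced by pseudo-open ones.

A continuous surjection $f:M\to X$ is an {\em $s$-map} if all its fibers are separable. It is {\em compact-covering} if every compact set in $X$ is the image of a compact set in $M$. It is {\em pseudo-open} if $f(V)$ is a neighborhood of $x$ whenever $V$ is an open set containing $f^{-1}(x)$. Open and closed surjections are pseudo-open, and pseudo-open maps are quotient. We call $X$ a {\em quotient $s$-image} if it is the image of a {\em metrizable} space under a quotient $s$-map, and similarly for other kinds of maps.

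Michael and Nagami \cite{MN} proved that every open $s$-image is a compact-covering open $s$-image. They posed the following problem, which Michael later included in {\em Open Problems in Topology} \cite{Mi2}.
\begin{quote}
{\em Is every quotient $s$-image a compact-covering quotient $s$-image?}
\end{quote}
Here both the metrizable space and the map may be changed.

Several results pointed to an affirmative answer. Michael \cite{Mi1} had obtained one for regular quotients of separable metrizable spaces. Filippov's theorem \cite{Fi} reduces bi-quotient $s$-images to open ones. Gruenhage, Michael and Tanaka \cite{GMT} showed that one can always cover the convergent sequences by compact sets. Lin and Liu \cite{LL} gave an affirmative answer for spaces with a point-countable cs-network. Then H.~Chen \cite{Ch1} found a Hausdorff counterexample, which is not regular. In \cite{Ch2} he constructed a regular one, assuming that there is a special set of reals called a $\sigma'$-set. To our knowledge, it has remained open whether a regular counterexample exists in ZFC.

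We show that it does (Theorem~\ref{main1}). On the other hand, {\em every pseudo-open $s$-image is a compact-covering pseudo-open $s$-image} (Theorem~\ref{main2}). Thus no counterexample is Fr\'echet--Urysohn, while one of ours has sequential order $2$. The map in Theorem~\ref{main2} has the further property that preimages of separable subspaces are separable. It follows that pseudo-open $s$-images are preserved by pseudo-open $s$-maps, in particular by perfect maps (Corollary~\ref{gmt}). This preservation problem was raised in \cite{GMT} and partly solved in \cite{LL}. We know of no earlier complete solution.

Compact-covering maps also appear in the theory of $k^*$-metrizable spaces of Banakh, Bogachev and Kolesnikov \cite{BBK}. They study a map through a discontinuous section that sends precompact sets to precompact sets. We borrow two of their devices. The first, from \cite[\S6]{BBK}, builds such a section by recording which members of a network contain a given point. It produces the compact sets in our positive theorem. The second, from \cite[\S5]{BBK}, examines the cluster points of a section along convergent sequences. It is used in Proposition~\ref{kstar}, and the obstruction in our examples resembles it.

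Section~\ref{s1} adapts these devices to $s$-maps and shows that no counterexample is $k^*$-metrizable. The two examples are constructed in Section~\ref{s2}, and Section~\ref{s3} proves that they are not compact-covering $s$-images. Section~\ref{s4} contains the main step toward the positive theorem: the singular points of a pseudo-open $s$-map have a point-countable system of neighborhoods. The theorem and its consequences are derived in Section~\ref{s5}.

\section{Precompact sections and $s$-maps}\label{s1}

In this section we fix the terminology and prepare the tools taken from \cite{BBK}.

All spaces are Hausdorff and all maps are continuous. Countable sets may be finite, and ``almost all'' means ``all but finitely many''. A set is {\em precompact} if its closure is compact. A family of sets is {\em point-countable} if each point belongs to only countably many of its members. We shall use the following known result.

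\begin{theorem}[\cite{Fi}, see also \cite{GMT}]\label{fil}
Every compact subspace of a quotient $s$-image is metrizable.
\end{theorem}

A {\em section} of a map $f:M\to X$ {\em over} a set $S\subset X$ is a function $\sigma:S\to M$, not assumed continuous, with $f(\sigma(x))=x$ for all $x\in S$. A compact set $K\subset X$ is the image of a compact set if and only if $f$ has a section $\sigma$ over $K$ with precompact range. Indeed, for such a section $f(\overline{\sigma(K)})=K$, and the converse is clear.

Following \cite{BBK}, we call $f$ {\em subproper} if it has a section over $X$ that sends every compact set to a precompact set. Subproper images of metrizable spaces are called {\em $k^*$-metrizable}.

Let $\NN$ be a point-countable network for $X$ with $X\in\NN$. A sequence $\nu\in\NN^\w$ is a {\em name} of a point $x$ if $x\in\nu(i)$ for all $i$ and every neighborhood of $x$ contains some $\nu(i)$. Every point has a name, and a name determines its point. Give $\NN$ the discrete topology, let $M_\NN\subset\NN^\w$ be the metrizable space of all names, and let
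$$\pi_\NN:M_\NN\to X$$
send each name to its point. This is Ponomarev's construction \cite{Po}. The function $\pi_\NN$ is continuous because it sends the open set $\{\nu:\nu(i)=N\}$ into $N$. For every $S\subset X$ we have
\begin{equation}\label{fiber}
\pi_\NN^{-1}(S)\subset\{N\in\NN:N\cap S\ne\emptyset\}^\w.
\end{equation}
In particular, $\pi_\NN$ is an $s$-map.

The sets in the names used in \cite[\S6]{BBK} need not contain the point. We require this in order to have (\ref{fiber}), and so we state the section construction for pairs of sets.

\begin{proposition}\label{section}
Let $S\subset X$, and for $i\in\w$ let $F_i\subset N_i\in\NN$, where $F_i$ is a closed subset of the subspace $S$. Assume that
\begin{itemize}
\item[$(*)$] whenever $x_n\to x$ in $S$ and $U$ is a neighborhood of $x$ in $X$, there is $i$ such that $N_i\subset U$ and $x_n\in F_i$ for infinitely many $n$.
\end{itemize}
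Then the formula
$$\sigma(x)(i)=\begin{cases}N_i&\text{if }x\in F_i,\\ X&\text{otherwise}\end{cases}$$
defines a section of $\pi_\NN$ over $S$, and $\sigma(K)$ is precompact in $M_\NN$ for every compact metrizable set $K\subset S$.
\end{proposition}

\begin{proof}
Condition $(*)$ for constant sequences shows that $\sigma(x)$ is a name of $x$.

Let $(x_n)$ be a sequence in $K$. Pass to a subsequence that converges to a point $x\in K$ and, for each $i$, is either eventually in $F_i$ or eventually outside $F_i$. Put $\nu(i)=N_i$ in the first case and $\nu(i)=X$ in the second. Then $\sigma(x_n)\to\nu$ in $\NN^\w$. Since the sets $F_i$ are closed in $S$, every $\nu(i)$ contains $x$. By $(*)$, applied to the subsequence, every neighborhood of $x$ contains some $\nu(i)$. Hence $\nu\in M_\NN$.

Thus every sequence in $\sigma(K)$ has a subsequence converging in the metrizable space $M_\NN$, and $\sigma(K)$ is precompact.
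\end{proof}

We say that a set {\em captures} a convergent sequence $x_n\to x$ if it contains $x$ and almost all $x_n$. A family $\NN$ is a {\em cs-network} if, for each sequence $x_n\to x$ and each neighborhood $U$ of $x$, some member of $\NN$ contained in $U$ captures the sequence. The following corollary is essentially known from \cite{LL}. Proposition~\ref{section} gives a short proof.

\begin{corollary}\label{cs}
Let $\NN$ be a point-countable cs-network for $X$ with $X\in\NN$.
\begin{enumerate}
\item Every compact metrizable set $K\subset X$ is the image of a compact set under $\pi_\NN$.
\item If $X$ is Fr\'echet--Urysohn, then $\pi_\NN$ is pseudo-open.
\end{enumerate}
\end{corollary}

\begin{proof}
1. Let $x\in K$ and let $U$ be a neighborhood of $x$ in $X$. List the sets $N\in\NN$ with $x\in N\subset U$ as $(N_j)_{j\in\w}$, each of them infinitely often. If no $N_j\cap K$ is a neighborhood of $x$ in $K$, we can choose $x_j\in K\setminus N_j$ with $x_j\to x$. No $N_j$ captures this sequence, which is impossible. So some $N_j\cap K$ is a neighborhood of $x$ in $K$.

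Fix a countable base of $K$. Consider the pairs $(F,N)$ in which $F$ is the closure of a non-empty basic set and $F\subset N\in\NN$. There are countably many such pairs, and by the preceding paragraph they satisfy $(*)$ for $S=K$. Now apply Proposition~\ref{section}.
\smallskip

2. Suppose that $V\supset\pi_\NN^{-1}(x)$ is open and $\pi_\NN(V)$ is not a neighborhood of $x$. Choose $x_n\notin\pi_\NN(V)$ with $x_n\to x$. An enumeration $\nu$ of the members of $\NN$ capturing this sequence is a name of $x$. Let $m(n)$ be the largest $m\le n$ such that $x_n\in\nu(i)$ for all $i<m$. Then $m(n)\to\infty$. The first $m(n)$ terms of $\nu$, followed by any name of $x_n$, form a name $\nu_n$ of $x_n$. Since $\nu_n\to\nu\in V$, almost all $x_n$ lie in $\pi_\NN(V)$, a contradiction.
\end{proof}

The next proposition shows where not to look for a counterexample. Its proof follows the analysis of fibers in \cite[\S5]{BBK}.

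\begin{proposition}\label{kstar}
Every $k^*$-metrizable quotient $s$-image is a subproper, and hence compact-covering, quotient $s$-image.
\end{proposition}

\begin{proof}
Let $f:M'\to X$ be a quotient $s$-map and $\pi:M\to X$ a subproper map, where $M'$ and $M$ are metric spaces. Let $\sigma$ be a section witnessing that $\pi$ is subproper. We may assume that $\sigma(X)$ is dense in $M$. The map $\pi$ is quotient, being a compact-covering map onto a $k$-space. We show that its fibers are separable.

If $\pi^{-1}(x)$ is not separable, there is a discrete family $(O_\alpha)_{\alpha<\w_1}$ of open sets that meet $\pi^{-1}(x)$ and miss $\sigma(x)$. By density, $\sigma^{-1}(O_\alpha)$ contains the range $S_\alpha$ of a sequence converging to $x$. Since $\overline{S_\alpha}\setminus S_\alpha=\{x\}$ and $f$ is quotient, there is a point $w_\alpha\in f^{-1}(x)\cap\overline{f^{-1}(S_\alpha)}$.

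The fiber $f^{-1}(x)$ is separable, so $w_{\alpha_i}\to w\in f^{-1}(x)$ for some distinct indices $\alpha_i$. Choose $v_i\in f^{-1}(S_{\alpha_i})$ with $v_i\to w$. The image under $\sigma$ of the compact set $\{x\}\cup\{f(v_i):i\in\w\}$ meets every $O_{\alpha_i}$. Hence it is not precompact, a contradiction.
\end{proof}

\section{Two regular quotient $s$-images}\label{s2}

In this section we define two topologies on one set. Both arise by gluing metrizable spaces along a compactum, a familiar way of producing quotient $s$-images (cf.\ the examples in \cite{GMT}).

Let $T=2^{<\w}$ be the binary tree, $C=2^\w$ the Cantor set, and $E=T\cup C$. For $t\in T$ put
$$E_t=\{u\in E:u\text{ extends or equals }t\},\qquad [t]=E_t\cap C.$$
The sets $\{t\}$ and $E_t$, $t\in T$, form a clopen base of a compact metrizable topology on $E$. For $x\in C$ the restrictions $x|n$ converge to $x$.

Let $D=T\times\w\times C$, and let $X$ be the disjoint union of $E$ and $D$. Define $p:X\to E$ and $q:D\to C$ by
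$$p(u)=u\ \text{ for }u\in E,\qquad p(t,k,c)=t,\qquad q(t,k,c)=c.$$
Fix an injective function $\lambda:C\to C$, and let $\Gamma\subset C\times C$ be its graph. For $t\in T$, $k,m\in\w$ and $x\in C$ put
$$
\begin{aligned}
D_{t,k}&=\{t\}\times\{k\}\times C,& H_{t,m}&=\{t\}\cup\textstyle\bigcup_{k\ge m}D_{t,k},\\
A_x&=\{(x|n,k,\lambda(x)):n,k\in\w\},\quad& L_x&=\{x\}\cup\{x|n:n\in\w\}\cup A_x.
\end{aligned}
$$
The sets $A_x$ are pairwise disjoint. Consider the following conditions on a set $U\subset X$:
\begin{itemize}
\item[(a)] $U\cap E$ is open in $E$;
\item[(b)] for each $t\in U\cap T$ there is $m$ with $H_{t,m}\subset U$;
\item[(c)] for each $x\in U\cap C$ there is $m$ with $A_x\cap p^{-1}(E_{x|m})\subset U$;
\item[(d)] $q(U\cap D_{t,k})$ is open in $C$ for all $t$ and $k$;
\item[(e)] for each $x\in U\cap C$ and each $r\in T$ with $\lambda(x)\notin[r]$, there is $m$ with $q^{-1}([r])\cap p^{-1}(E_{x|m})\subset U$.
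\end{itemize}

\begin{definition}
The space $X_1$ is the set $X$ whose open sets are those satisfying {\rm(a)--(c)}. The space $X_2$ is the set $X$ whose open sets are those satisfying {\rm(a)--(e)}.
\end{definition}

The identity $X_1\to X_2$ and the function $p:X_2\to E$ are continuous. For $R\subset D$ consider the compact set
$$\Lambda(R)=(C\times C)\cap\overline{\{(p(d),q(d)):d\in R\}},$$
where the closure is taken in $E\times C$.

\begin{proposition}\label{closed}
A set $R\subset D$ is closed in $X_2$ if and only if
\begin{enumerate}
\item for each $t\in T$ the set $R$ meets only finitely many $D_{t,k}$;
\item $p(R\cap A_x)$ is finite for each $x\in C$;
\item $q(R\cap D_{t,k})$ is closed in $C$ for all $t$ and $k$;
\item $\Lambda(R)\subset\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
The set $U=X\setminus R$ contains $E$, so it satisfies (a). Conditions (1), (2), (3) restate (b), (c), (d). Since $[r]$ is compact, a number $m$ as in (e) exists exactly when $\{x\}\times[r]$ misses $\Lambda(R)$. Hence (e) is equivalent to (4).
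\end{proof}

In particular, the sets $\{t\}\times\{k\}\times[r]$ are clopen in $X_2$. Together with $p$ they separate points, so $X_2$ and $X_1$ are Hausdorff.

In both spaces $(x|n,k,\lambda(x))\to x|n$ as $k\to\infty$. Every neighborhood of $x$ contains almost all of these sequences together with their limits. Therefore $L_x$ is a countable compact set, homeomorphic to the ordinal $\w^2+1$.

\begin{proposition}\label{X1}
The space $X_1$ has a $\sigma$-closure-preserving base of clopen sets. It is the image of a completely metrizable space under a quotient map whose fibers have at most two points.
\end{proposition}

\begin{proof}
The points of $D$ are isolated in $X_1$, and every subset of $D_{t,k}$ is closed. So the singletons in $D_{t,k}$ form a closure-preserving family of clopen sets.

For a clopen set $W\subset E$ let $\mathcal U_W$ consist of all open sets $U$ with $W\subset U\subset p^{-1}(W)$. Each such $U$ is closed, because its complement is the union of $p^{-1}(E\setminus W)$ and a subset of $D$. The family $\mathcal U_W$ is closed under non-empty unions, so it is closure-preserving. If $U$ is an open neighborhood of $u\in E$, choose a clopen set $W\subset E$ with $u\in W\subset U$. Then $U\cap p^{-1}(W)\in\mathcal U_W$. Since $E$ has countably many clopen sets, the first assertion follows.

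Now take the topological sum of the following spaces:
\begin{itemize}
\item the compactum $E$;
\item for each $t\in T$, the set $H_{t,0}$, with the neighborhood base $(H_{t,m})_{m\in\w}$ at $t$ and all other points isolated;
\item for each $x\in C$, the set $\{x\}\cup A_x$, with the neighborhood base at $x$ formed by the traces of the sets $p^{-1}(E_{x|m})$, and all other points isolated.
\end{itemize}
A first countable Hausdorff space with one non-isolated point is completely metrizable, so the sum is completely metrizable. Conditions (a)--(c) say precisely that its natural map onto $X_1$ is quotient. Each point of $X$ lies in at most two summands.
\end{proof}

\begin{proposition}\label{X2}
The space $X_2$ is a countable union of metrizable compacta. It is the image of a topological sum of separable metrizable spaces under a quotient map with countable fibers.
\end{proposition}

\begin{proof}
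For $r\in T$ let
$$Q_r=q^{-1}([r])\cup\{x\in C:\lambda(x)\notin[r]\}.$$
The traces on $Q_r$ of the sets $\{t\}\times\{k\}\times[r']$ and $p^{-1}(E_t)$ form a countable clopen base of a Hausdorff topology. With this topology $Q_r$ is separable and metrizable.

Take the sum of $E$, the spaces $\{x\}\cup A_x$ from the preceding proof, the spaces $Q_r$, and the sets $H_{t,0}$. This time $H_{t,0}$ is the one-point compactification of the sum of the Cantor sets $D_{t,k}$, $k\in\w$. A set $U\subset X$ has open trace on every summand if and only if it satisfies (a)--(e). So the natural map of the sum onto $X_2$ is quotient, and its fibers are countable. The countably many compact summands $E$ and $H_{t,0}$ embed in the Hausdorff space $X_2$ and cover it.
\end{proof}

To make $X_2$ regular we choose $\lambda$ very discontinuous.

\begin{proposition}\label{regular}
If every compact subset of $\Gamma$ is countable, then $X_2$ has a base of clopen sets. There is an injective function $\lambda:C\to C$ with this property.
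\end{proposition}

\begin{proof}
Let $\chi$ be the characteristic function of a Bernstein set in $C$, so that $\chi$ is not constant on any uncountable compact set. Let $\lambda(x)$ be the sequence $x$ preceded by the digit $\chi(x)$. Then $\lambda$ is injective. An uncountable compact subset of $\Gamma$ would have an uncountable compact part on which the first digit of the second coordinate is constant. Then $\chi$ would be constant on the first projection of this part, which is impossible. This proves the second assertion.

The first assertion rests on the following claim.

\begin{claim}
Every set $R\subset D$ that is closed in $X_2$ lies in a set $R'\subset D$ that is clopen in $X_2$.
\end{claim}

By Proposition~\ref{closed}, $\Lambda(R)$ is a compact subset of $\Gamma$. Hence $\Lambda(R)\subset\{(x_j,\lambda(x_j)):j\in\w\}$ for some points $x_j\in C$. For $t\in T$ and $k,l\in\w$ put
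$$R^l_{t,k}=\{(t,k,c):c|l=q(d)|l\text{ for some }d\in R\cap D_{t,k}\}.$$
As $l$ grows, these sets decrease to $R\cap D_{t,k}$. Choose $l=l(t,k)\ge|t|$ so large that
\begin{equation}\label{avoid}
(t,k,\lambda(x_j))\notin R^l_{t,k}\setminus R\quad\text{for all }j\le|t|.
\end{equation}
The set $R'=\bigcup_{t,k}R_{t,k}^{l(t,k)}$ is open in $X_2$ and contains $R$. It clearly satisfies conditions (1) and (3) of Proposition~\ref{closed}.

If points $t_i\in T$ converge to a point of $C$, then $|t_i|\to\infty$. Since $l(t,k)\ge|t|$, it follows that $\Lambda(R')=\Lambda(R)$. This gives (4).

Finally, suppose that $p(R'\cap A_x)$ is infinite. Then $(x,\lambda(x))\in\Lambda(R')$, so $x=x_j$ for some $j$. By (\ref{avoid}), every point $(x|n,k,\lambda(x))\in R'$ with $n\ge j$ belongs to $R$. Hence $p(R\cap A_x)$ is infinite, although $R$ is closed. So (2) holds as well, and the claim is proved.
\smallskip

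The points of $D$ have clopen neighborhood bases by (d). Let $U$ be an open neighborhood of a point $u\in E$, and choose a clopen set $W\subset E$ with $u\in W\subset U$. Apply the claim to $R=p^{-1}(W)\setminus U$. Then $p^{-1}(W)\setminus R'$ is a clopen neighborhood of $u$ contained in $U$.
\end{proof}

\section{Compact sets that cannot be covered}\label{s3}

In this section we show that an $s$-map from a metrizable space can cover only countably many of the compacta $L_x$. The function $\lambda$ may be any injection.

\begin{proposition}\label{obstruction}
Let $f$ be an $s$-map from a metrizable space $M$ onto $X_1$ or $X_2$. Then for all but countably many $x\in C$, the map $f$ has no section over $A_x$ with precompact range.
\end{proposition}

\begin{proof}
Since the identity $X_1\to X_2$ is continuous, it is enough to treat $X_2$. The set $T$ is countable, so $M_0=\overline{f^{-1}(T)}$ is separable. Fix a countable family $\VV$ of open subsets of $M$ that contains a neighborhood base in $M$ at every point of $M_0$. For $V\in\VV$ and $t,r\in T$ choose a point
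$$d(V,t,r)\in f(V)\cap(\{t\}\times\w\times[r])$$
whenever this intersection is non-empty. Only countably many of the disjoint sets $A_x$ contain a chosen point. Take any $x$ for which $A_x$ contains none, and suppose that $\sigma:A_x\to M$ is a section with precompact range.

For each $n$ let $z_n$ be a cluster point of the sequence $\big(\sigma(x|n,k,\lambda(x))\big)_{k\in\w}$. By continuity, $f(z_n)=x|n$, so $z_n\in M_0$. The points $z_n$ lie in the compact set $\overline{\sigma(A_x)}$ and hence have a cluster point $z$. Then $z\in M_0$ and $f(z)=x$.

Choose a decreasing neighborhood base $(V_i)_{i\in\w}$ at $z$ in $\VV$, and numbers $n_0<n_1<\dots$ with $z_{n_i}\in V_i$. By the choice of $z_{n_i}$, the set $f(V_i)$ contains $(x|n_i,k,\lambda(x))$ for some $k$. Therefore the point
$$d_i=d(V_i,\;x|n_i,\;\lambda(x)|i)$$
is defined. Since $d_i\in f(V_i)$, the sequence $(d_i)$ converges to $f(z)=x$.

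We now check that $R=\{d_i:i\in\w\}$ satisfies the conditions of Proposition~\ref{closed}. Conditions (1) and (3) hold because $p$ is injective on $R$. The set $R$ misses $A_x$, and for $y\ne x$ only finitely many $x|n_i$ are initial segments of $y$. This gives (2). Finally, $p(d_i)\to x$ and $q(d_i)\to\lambda(x)$, so $\Lambda(R)=\{(x,\lambda(x))\}\subset\Gamma$.

Thus $R$ is closed in $X_2$. This contradicts $d_i\to x\notin R$.
\end{proof}

If $L_x$ is the image of a compact set under $f$, then $f$ has a section over $A_x$ with precompact range. So Propositions~\ref{X1}, \ref{X2}, \ref{regular} and \ref{obstruction} give our first main result.

\begin{theorem}\label{main1}
There are, in ZFC, zero-dimensional Tychonoff spaces $X_1$ and $X_2$ such that:
\begin{enumerate}
\item $X_1$ has a $\sigma$-closure-preserving base and is an at most two-to-one quotient image of a completely metrizable space;
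\item $X_2$ is a countable union of metrizable compacta and is a countable-to-one quotient image of a locally separable metrizable space;
\item for every $s$-map from a metrizable space onto $X_1$ or $X_2$, some countable compact set is not the image of a compact set.
\end{enumerate}
In particular, both spaces are quotient $s$-images and neither is a compact-covering $s$-image.
\end{theorem}

\begin{remark}
By \cite{Ce}, the space $X_1$ is stratifiable, paracompact and perfectly normal. The space $X_2$ has a countable network, so it is hereditarily Lindel\"of and hereditarily separable. By Proposition~\ref{kstar}, neither space is $k^*$-metrizable.
\end{remark}

\begin{remark}
The example $X_1$ is minimal in three respects.
\begin{itemize}
\item The fibers cannot be smaller, since an injective quotient map is a homeomorphism.
\item The compacta $L_x$ cannot be replaced by compacta with finitely many non-isolated points. These are finite unions of convergent sequences, which can always be covered \cite{GMT}.
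\item The sequential order of $X_1$ is $2$, and by Corollary~\ref{equiv} below no counterexample has order $1$. For the upper bound, let $S'$ be the set of limits of sequences from a set $S\subset X_1$. The complement of $S\cup\overline{S'\cap E}$ satisfies (a)--(c), and $E$ is metrizable.
\end{itemize}
\end{remark}

\begin{question}
Is there in ZFC a regular counterexample that is a finite-to-one quotient image of a locally separable metrizable space?
\end{question}

\section{Singular points of pseudo-open $s$-maps}\label{s4}

In this section $f:M\to X$ is a pseudo-open $s$-map from a metrizable space onto an arbitrary Hausdorff space $X$.

Fix a $\sigma$-discrete base $\BB$ of $M$. For a set $A\subset X$, a point $x\in X$ and a neighborhood $U$ of $x$ put
$$\BB(A)=\{B\in\BB:f(B)\cap A\ne\emptyset\},\qquad \BB(x,U)=\{B\in\BB:x\in f(B)\subset U\}.$$
Since the fibers of $f$ are separable, $\BB(A)$ is countable for countable $A$. In particular, $\BB(x,U)$ is countable. It covers $f^{-1}(x)$, and therefore
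\begin{equation}\label{nbhd}
f\big(\textstyle\bigcup\BB(x,U)\big)\text{ is a neighborhood of }x.
\end{equation}
For a finite family $\FF\subset\BB$ we write $P(\FF)=f(\bigcup\FF)$ and $I(\FF)=\Int P(\FF)$. We begin with some standard facts.

\begin{proposition}\label{basic}
Let $U$ be a neighborhood of a point $x\in X$.
\begin{enumerate}
\item If $x\in\overline A$, then $f^{-1}(x)$ meets $\overline{f^{-1}(A)}$. Consequently, $X$ is Fr\'echet--Urysohn.
\item If $x\in\overline A$, then $x\in\overline{A\cap f(B)}$ for some $B\in\BB(x,U)$.
\item Every sequence $x_n\to x$ is captured by $P(\FF)$ for some finite $\FF\subset\BB(x,U)$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Otherwise $f\big(M\setminus\overline{f^{-1}(A)}\big)$ is a neighborhood of $x$ missing $A$. So some sequence in $f^{-1}(A)$ converges to a point of $f^{-1}(x)$, and its image converges to $x$.
\smallskip

2. Take $z\in f^{-1}(x)\cap\overline{f^{-1}(A)}$ and $B\in\BB$ with $z\in B\subset f^{-1}(U)$.
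\smallskip

3. Write $\BB(x,U)=\{B_i:i\in\w\}$. If the assertion fails, there is a subsequence with $x_{n_k}\notin\bigcup_{i\le k}f(B_i)$ for all $k$. Its range $A$ does not contain $x$ and has finite intersection with every $f(B_i)$. This contradicts (2).
\end{proof}

\begin{definition}
A point $x\in X$ is {\em singular} if it has a neighborhood $U$ such that $x\notin I(\FF)$ for every finite $\FF\subset\BB(x,U)$. The set of singular points is denoted by $Z$.
\end{definition}

For each $B\in\BB$ and each finite $\FF\subset\BB$ with $f(B)\not\subset I(\FF)$, fix a point $y(B,\FF)$ and a countable set $S(B,\FF)$ such that
$$y(B,\FF)\in f(B)\cap\overline{S(B,\FF)},\qquad S(B,\FF)\cap P(\FF)=\emptyset.$$
This is possible because $X$ is Fr\'echet--Urysohn.

The non-singular points can be treated by the argument that Burke and Michael \cite{BM} used to prove Filippov's theorem. We include it because we need a pointwise version.

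\begin{proposition}\label{tame}
There is a point-countable family $\GG$ of open subsets of $X$ that contains a neighborhood base at every point of $X\setminus Z$.
\end{proposition}

\begin{proof}
For $B\in\BB$ let $\Phi(B)$ be the set of finite families $\FF\subset\BB$ that are minimal with the property $f(B)\subset I(\FF)$. We claim that $\Phi(B)$ is countable. Otherwise it contains an uncountable $\Delta$-system whose root $\RR$ is a proper subset of each of its members. By minimality, $f(B)\not\subset I(\RR)$. For every $\FF$ in the $\Delta$-system, the open set $I(\FF)$ contains $y(B,\RR)$ and hence meets $S(B,\RR)$. Thus the uncountably many disjoint sets $\FF\setminus\RR$ all meet the countable set $\BB(S(B,\RR))$, which is impossible.

Let $\GG$ consist of the sets
$$G(\FF)=\Int\textstyle\bigcup\{f(B):B\in\BB,\ \FF\in\Phi(B)\}\subset I(\FF).$$
If $x\in G(\FF)$, then $\FF\in\Phi(B)$ for some $B\in\BB(\{x\})$. So $\GG$ is point-countable.

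Let $U$ be a neighborhood of a point $x\notin Z$. Choose a minimal finite family $\FF\subset\BB(x,U)$ with $x\in I(\FF)$. Then $\FF\in\Phi(B)$ for every $B\in\BB(x,I(\FF))$. By (\ref{nbhd}), $x\in G(\FF)\subset U$.
\end{proof}

We turn to the singular points. Call a set $A\subset X$ {\em saturated} if
$$\{y(B,\FF)\}\cup S(B,\FF)\subset A$$
for all $B\in\BB(A)$ and all finite $\FF\subset\BB(A)$ with $f(B)\not\subset I(\FF)$. The sets $\emptyset$ and $X$ are saturated. So are intersections of saturated sets and unions of chains of saturated sets. Thus every set $A$ has a smallest saturated superset $\langle A\rangle$. Adding the required points in $\w$ steps shows that $|\langle A\rangle|\le|A|+\aleph_0$.

The next proposition is the central observation. Its diagonal step is of the kind used for Fr\'echet--Urysohn spaces in \cite{GMT} and \cite[\S1]{BBK}.

\begin{proposition}\label{saturated}
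If $A$ is saturated, then $Z\cap\overline A\subset A$.
\end{proposition}

\begin{proof}
Suppose that $x\in\overline A\setminus A$ is singular, as witnessed by a neighborhood $U$. Write the countable family $\BB(x,U)\cap\BB(A)$ as an increasing union of finite families $\FF_n$, $n\in\w$. By Proposition~\ref{basic}(1), there is a point $w\in f^{-1}(x)\cap\overline{f^{-1}(A)}$. Choose a decreasing neighborhood base $(V_n)_{n\in\w}$ at $w$ in $\BB$.

We have $V_n\in\BB(A)$ and $x\in f(V_n)\setminus I(\FF_n)$. So $y_n=y(V_n,\FF_n)$ and $S(V_n,\FF_n)$ are defined and lie in $A$. Since $y_n\in f(V_n)$, we get $y_n\to x$. Since $x\notin A$, we get $y_n\ne x$.

Choose open sets $O_n\ni y_n$ with $x\notin\overline{O_n}$, and put
$$S_n=O_n\cap S(V_n,\FF_n),\qquad S=\textstyle\bigcup_nS_n\subset A.$$
Then $y_n\in\overline{S_n}$ for all $n$, so $x\in\overline S$. By Proposition~\ref{basic}(2), there is $B\in\BB(x,U)$ with $x\in\overline{S\cap f(B)}$. In particular, $B\in\BB(A)$, and hence $B\in\FF_m$ for some $m$. For $n\ge m$ the set $S_n$ misses $P(\FF_n)\supset f(B)$. Therefore
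$$x\in\overline{S\cap f(B)}\subset\textstyle\bigcup_{n<m}\overline{O_n},$$
contrary to the choice of the sets $O_n$.
\end{proof}

\begin{theorem}\label{expansion}
There are open sets $O_z\ni z$, $z\in Z$, such that each point of $X$ belongs to $O_z$ for only countably many $z$.
\end{theorem}

\begin{proof}
Recall that a set is {\em left-separated} by a well-ordering if none of its points lies in the closure of the set of its predecessors. We show by induction on $|A|$ that $Z\cap A$ has such a well-ordering for every saturated set $A$.

If $A$ is countable, any ordering of type at most $\w$ will do. Let $A=\{a_\xi:\xi<\kappa\}$, where $\kappa=|A|$ is uncountable. The sets $A_\alpha=\langle\{a_\xi:\xi<\alpha\}\rangle$, $\alpha<\kappa$, have size less than $\kappa$. They form an increasing chain that starts with $\emptyset$, is continuous at limit ordinals, and has union $A$. So $Z\cap A$ is partitioned into the blocks $Z\cap(A_{\alpha+1}\setminus A_\alpha)$.

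Order the blocks by their indices. Inside the $\alpha$-th block use the well-ordering of $Z\cap A_{\alpha+1}$ given by the inductive hypothesis. A point of this block is not in the closure of its predecessors in the block. Its other predecessors lie in $A_\alpha$, and it is not in $\overline{A_\alpha}$ by Proposition~\ref{saturated}. This completes the induction.

Taking $A=X$, we get a well-ordering of $Z$ and open sets $W_z\ni z$ such that $z=\min(Z\cap W_z)$. Put
$$O_z=\Int f\big(\textstyle\bigcup\BB(z,W_z)\big).$$
By (\ref{nbhd}), $z\in O_z$. If $B\in\BB(z,W_z)$, then $z=\min(Z\cap f(B))$. So each $B\in\BB$ belongs to $\BB(z,W_z)$ for at most one $z$. Since $\BB(\{x\})$ is countable for every $x$, the theorem follows.
\end{proof}

\section{Compact-covering maps onto pseudo-open $s$-images}\label{s5}

In this section we combine the results of Sections~\ref{s1} and~\ref{s4}.

\begin{proposition}\label{network}
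Every pseudo-open $s$-image $X$ has a cs-network $\NN$ with $X\in\NN$ such that:
\begin{enumerate}
\item every separable subspace of $X$ meets only countably many members of $\NN$;
\item if $X$ is regular, $x_n\to x$, and $U$ is a neighborhood of $x$, then there are $N',N\in\NN$ such that $N'$ captures the sequence and $\overline{N'}\subset N\subset U$.
\end{enumerate}
\end{proposition}

\begin{proof}
We keep the notation of Section~\ref{s4}. For $z\in Z$ consider the sets $P(\FF)$ and $\overline{P(\FF)}$ with $\FF\subset\BB(\{z\})$ finite. Let $\NN_z$ be the countable family of those of them that lie in $O_z$. Put
$$\NN=\{X\}\cup\GG\cup\textstyle\bigcup_{z\in Z}\NN_z.$$
Let $x_n\to x$ and let $U$ be a neighborhood of $x$. If $x\notin Z$, Proposition~\ref{tame} gives a member of $\GG$ inside $U$ that captures the sequence. If $x\in Z$, Proposition~\ref{basic}(3), applied to $U\cap O_x$, gives such a member of $\NN_x$. So $\NN$ is a cs-network.

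An open set that meets a separable subspace $S$ meets a fixed countable dense subset of $S$. By Proposition~\ref{tame} and Theorem~\ref{expansion}, $S$ meets only countably many members of $\GG$, and meets $O_z$ for only countably many $z$. This proves (1).

Now let $X$ be regular. If $x\notin Z$, choose $N,N'\in\GG$ with $x\in N'\subset\overline{N'}\subset N\subset U$. If $x\in Z$, apply Proposition~\ref{basic}(3) to a closed neighborhood of $x$ inside $U\cap O_x$, and take $N'=P(\FF)$ and $N=\overline{P(\FF)}$.
\end{proof}

Our second main result follows.

\begin{theorem}\label{main2}
For every pseudo-open $s$-image $X$ there are a metrizable space $M$ and a pseudo-open map $\pi:M\to X$ such that:
\begin{enumerate}
\item $\pi$ is compact-covering;
\item $\pi^{-1}(S)$ is separable for every separable subspace $S\subset X$; in particular, $\pi$ is an $s$-map;
\item if $X$ is regular, then the restriction $\pi^{-1}(S)\to S$ is subproper for every separable subspace $S\subset X$.
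\end{enumerate}
\end{theorem}

\begin{proof}
The cs-network $\NN$ of Proposition~\ref{network} is point-countable. Put $M=M_\NN$ and $\pi=\pi_\NN$. The space $X$ is Fr\'echet--Urysohn by Proposition~\ref{basic}, and its compact subsets are metrizable by Theorem~\ref{fil}. By Corollary~\ref{cs}, $\pi$ is pseudo-open and compact-covering.

Let $S\subset X$ be non-empty and separable. The family $\NN_S$ of the members of $\NN$ that meet $S$ is countable. So $\pi^{-1}(S)$ is separable by (\ref{fiber}).

Suppose that $X$ is regular. Consider the countably many pairs $(S\cap\overline{N'},N)$ with $N',N\in\NN_S$ and $\overline{N'}\subset N$. By Proposition~\ref{network}(2), they satisfy condition $(*)$ of Proposition~\ref{section}. Let $\sigma$ be the resulting section over $S$. For every compact $K\subset S$ the set $\overline{\sigma(K)}$ is compact and lies in $\pi^{-1}(K)\subset\pi^{-1}(S)$. This proves the last assertion.
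\end{proof}

\begin{corollary}\label{equiv}
For a Hausdorff space $X$ the following are equivalent:
\begin{enumerate}
\item $X$ is a Fr\'echet--Urysohn quotient $s$-image;
\item $X$ is a pseudo-open $s$-image;
\item $X$ is a compact-covering pseudo-open $s$-image;
\item $X$ is Fr\'echet--Urysohn and has a point-countable cs-network.
\end{enumerate}
\end{corollary}

\begin{proof}
The equivalence $(1)\Leftrightarrow(2)$ is classical. One direction is Proposition~\ref{basic}(1). For the other, let $f$ be a quotient map onto $X$ and let $V\supset f^{-1}(x)$ be open. A sequence in $X\setminus f(V)$ converging to $x$ would have a non-closed range with closed preimage. So $f(V)$ is a neighborhood of $x$ if $X$ is Fr\'echet--Urysohn.

Theorem~\ref{main2} gives $(2)\Leftrightarrow(3)$. Propositions~\ref{basic} and~\ref{network} give $(2)\Ra(4)$. After adding $X$ to the cs-network, Corollary~\ref{cs}(2) gives $(4)\Ra(2)$.
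\end{proof}

Finally, we answer the question of Gruenhage, Michael and Tanaka.

\begin{corollary}\label{gmt}
Let $X$ be a pseudo-open $s$-image, and let $g:X\to Y$ be a pseudo-open $s$-map or a perfect surjection. Then $Y$ is a compact-covering pseudo-open $s$-image.
\end{corollary}

\begin{proof}
A perfect surjection is pseudo-open, and here its fibers are metrizable compacta by Theorem~\ref{fil}. So in both cases $g$ is a pseudo-open $s$-map.

Let $\pi:M\to X$ be the map of Theorem~\ref{main2}. The map $g\circ\pi$ is pseudo-open, being a composition of pseudo-open maps. Its fibers $\pi^{-1}(g^{-1}(y))$ are separable by Theorem~\ref{main2}(2). Thus $Y$ is a pseudo-open $s$-image, and Theorem~\ref{main2} applies to it.
\end{proof}

\end{document}
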